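\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Homotopy dimension of planar continua by collapsing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Conner and Kent: the homotopy dimension of a planar or one-dimensional Peano continuum depends only on its fundamental group, and a planar Peano continuum of homotopy dimension one has a one-dimensional planar Peano model. We obtain the model by collapsing dyadic squares. The proof uses neither the Cannon--Conner characterization of homotopy dimension nor any theorem on realizing homomorphisms or classifying maps of planar sets.
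\end{abstract}

\maketitle

\section{Introduction}

A connected polyhedron in the plane collapses to a graph: one pushes in its two-cells one at a time, starting from the complement. For a planar Peano continuum this can fail. Cannon, Conner and Zastrow \cite{ccz} showed that a Sierpi\'nski carpet with one hole filled does not have the homotopy type of any one-dimensional space.

\begin{defn}
A space has \emph{homotopy dimension} at most $n$ if it is homotopy equivalent to a Hausdorff space of covering dimension at most $n$.
\end{defn}

Cannon and Conner \cite{cc07} characterized the planar Peano continua of homotopy dimension at most one and asked whether the fundamental group recognizes them. Conner and Kent answered the question with the following theorem.

\begin{thm}[Conner \& Kent \cite{ck}]\label{main}\leavevmode
\begin{enumerate}
\item If a planar Peano continuum has homotopy dimension one, then it has the homotopy type of a one-dimensional Peano continuum lying in the plane.
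\item Let $X$ and $X'$ be Peano continua, each of which is planar or one-dimensional. If $\pi_1(X)\cong\pi_1(X')$, then $X$ and $X'$ have the same homotopy dimension.
\end{enumerate}
\end{thm}

We will deduce both statements from a single result with a weaker algebraic hypothesis. A group $G$ is a \emph{retract} of a group $H$ if there are homomorphisms $\phi:G\to H$ and $\psi:H\to G$ with $\psi\circ\phi=\mathrm{id}_G$.

\begin{thm}\label{retract}
Let $D$ be a bounded discrete subset of $\R^2$. Suppose that $\pi_1(\R^2\setminus D)$ is a retract of $\pi_1(Y)$, where $Y$ is a Peano continuum of dimension at most one. Then $\R^2\setminus D$ deformation retracts onto a Peano continuum of dimension at most one.
\end{thm}

The proof in \cite{ck} starts from Eda's theorem \cite{eda} that homomorphisms between fundamental groups of one-dimensional Peano continua are induced by maps, together with its two extensions to planar continua \cite{ck19,kent18}. It verifies the two conditions of the Cannon--Conner characterization, each by a case analysis. The deformation is then supplied by the hard direction of that characterization, which rests on a theory of Peano domains and on Moore's decomposition theorem. Statement (2) also follows from Kent's stronger theorem \cite{kent} that the fundamental group determines the homotopy type in this class. That route needs the same realization theorems, as well as the existence and continuity of geodesics of least oscillation in planar continua (compare Fabel \cite{fabel}). It does not supply the planar model in (1).

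Of these tools we keep only Eda's theorem, which concerns one-dimensional spaces alone. For statement (1) even this can be omitted (Remark \ref{noeda}). We replace $\R^2\setminus D$ by a continuum $P$ that is built from squares away from the set $B$ of accumulation points of $D$. Eda's theorem gives a map $P\to\R^2$ that fixes $B$ and factors through $Y$. A degree argument then shows that every square has a short escape route, avoiding $B$, either to a hole or to one of finitely many squares. We collapse along these routes, one scale at a time. This collapse is the main new step, and it takes the place of the characterization theorem.

Several of the other steps adapt earlier ideas. The passage to the complement of a discrete set is taken from \cite{cc07}. Maps that fix $B$ and factor through $Y$ are central to \cite{ck}, and the device of extending Eda's map from a skeleton over dyadic squares is Kent's \cite{kent18}. The auxiliary continuum in Proposition \ref{maps} is a variant of the quotient by vertical segments in \cite{cc07}, and Lemma \ref{escape} is a quantitative form of the necessity argument in \cite[\S 3]{cc07}. The three shifted grids in Lemma \ref{step} are a familiar covering device from dimension theory.

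\section{Codiscrete subsets of the plane}\label{tiles}

Maps are continuous and deformation retractions are strong. We write $N_\epsilon(p)$ for the open disc of radius $\epsilon$ about $p\in\R^2$. A family of sets is \emph{null} if, for each $\epsilon>0$, only finitely many members have diameter at least $\epsilon$. We will use the following standard pasting lemma.

\begin{lem}\label{paste}
Let a metric space $E$ be the union of a closed set $A$ and a null family of closed sets $C_i$, each meeting $A$. Let $F$ be a function from $E\times[0,1]$ to a metric space that is continuous on $A\times[0,1]$ and on each $C_i\times[0,1]$. If the sets $F(C_i\times[0,1])$ form a null family, then $F$ is continuous. The same holds without the factor $[0,1]$.
\end{lem}

\begin{proof}
Let $(z_n,s_n)\to(z,s)$. By passing to subsequences, it suffices to treat the case in which the $z_n$ lie in distinct sets $C_{i_n}$. Choose $a_n\in A\cap C_{i_n}$. Then $a_n\to z$, so $z\in A$ and $F(a_n,s_n)\to F(z,s)$. The distance from $F(a_n,s_n)$ to $F(z_n,s_n)$ tends to zero.
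\end{proof}

\begin{lem}[cf.\ {\cite[Theorem 1.2]{cc07}}]\label{puncture}
Every planar Peano continuum $X$ is a deformation retract of $\R^2\setminus D$ for some bounded discrete set $D$.
\end{lem}

\begin{proof}
We may assume that $X$ is not a point. By classical theorems of Schoenflies and of Carath\'eodory and Torhorst, the complementary domains of $X$ in $\mathbb S^2=\R^2\cup\{\infty\}$ form a null family, and the Riemann map of each domain $U$ extends to a map of the closed disc onto $\cl(U)$ taking the circle onto $\partial U$ (see \cite[Theorems 2.4.1 and 2.4.2]{cc07}). Puncture each domain at the image of the center, which we take to be $\infty$ for the unbounded domain. Let $D$ be the set of finite punctures. Pushing outward along the images of radii deforms each punctured $\cl(U)$ onto $\partial U$, and Lemma \ref{paste} combines these deformations.
\end{proof}

Now fix any bounded discrete set $D\subset\R^2$, and let $B$ be its set of accumulation points. Then $D$ is countable, and $B=\cl(D)\setminus D$ is compact and nowhere dense. After a translation, no point of $D$ has a dyadic rational coordinate. Choose a square $S=[-2^m,2^m]^2$, with $m\in\mathbb N$, containing $\cl(D)$ in its interior.

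\begin{defn}
Starting with $S$, cut a closed square into four equal closed squares whenever it meets $B$ or contains more than one point of $D$, and continue indefinitely. The squares that arise and are not cut are the \emph{tiles}. A tile is \emph{punctured} if it contains a point of $D$. Let $P$ be $S$ minus the interiors of the punctured tiles, and let $Z\subset P$ be $S$ minus the interiors of all tiles.
\end{defn}

The tiles miss $B$ and have disjoint interiors, and they form a null family because $S$ has finite area. Near a given point outside $B$, no sufficiently small square is cut. Hence the tiles cover $S\setminus B$, and a compact set disjoint from $B$ meets only finitely many of them. A punctured tile contains exactly one point of $D$, and that point is interior to it.

\begin{lem}\label{model}
The set $P$ is a deformation retract of $\R^2\setminus D$. Both $P$ and $Z$ are Peano continua, and $Z$ is one-dimensional.
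\end{lem}

\begin{proof}
Push the exterior of $S$ radially onto $\partial S$, and push each punctured tile radially from its puncture onto its boundary. By Lemma \ref{paste} this deforms $\R^2\setminus D$ onto $P$. In the same way, $Z$ is a retract of the plane minus the centers of the tiles. The complement of a countable subset of the plane is connected and locally connected, and retracts inherit these properties. So the compact sets $P$ and $Z$ are Peano continua. Finally, $Z$ has empty interior, so it is one-dimensional \cite[Theorem IV 3]{hw}.
\end{proof}

\section{Factoring through a one-dimensional continuum}

We identify free homotopy classes of loops with conjugacy classes in the fundamental group. A map $k$ \emph{realizes} a homomorphism $\chi$ of fundamental groups if $k$ and $\chi$ act in the same way on these classes.

\begin{thm}[Eda \cite{eda}]\label{eda}
Let $Y_1$ and $Y_2$ be Peano continua of dimension at most one. Every homomorphism $\pi_1(Y_1)\to\pi_1(Y_2)$ is induced, up to a change of base point, by a map $Y_1\to Y_2$. In particular, it is realized by a map.
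\end{thm}

We also need three standard facts about a compact metric space $W$.
\begin{enumerate}[(F1)]
\item If $\dim W\le1$, then a nullhomotopic loop in $W$ is nullhomotopic in its own image \cite[Corollary 3.3]{cc06}.
\item If $\dim W\le1$ and $p\in\R^2$, then every map $W\to\R^2$ is a uniform limit of maps that omit $p$ \cite[Theorem VI 1]{hw}.
\item If some map $W\to\R$ has fibers of dimension at most zero, then $\dim W\le1$ \cite[Theorem VI 7]{hw}.
\end{enumerate}

In this section and the next, $D$ and $Y$ satisfy the hypotheses of Theorem \ref{retract}, and we keep the notation of Section \ref{tiles}.

\begin{prop}\label{maps}
There are maps $f:P\to Y$ and $g:Y\to\R^2$ such that $gf(b)=b$ for every $b\in B$.
\end{prop}

\begin{proof}
By Lemma \ref{model} there are homomorphisms $\phi:\pi_1(P)\to\pi_1(Y)$ and $\psi:\pi_1(Y)\to\pi_1(P)$ with $\psi\phi=\mathrm{id}$. By Theorem \ref{eda}, some map $f:Z\to Y$ realizes $\phi i_*$, where $i:Z\to P$ is the inclusion. If $t$ is an unpunctured tile, then $\partial t$ is nullhomotopic in $P$, so $f|_{\partial t}$ is nullhomotopic in $Y$. Use (F1) to extend $f$ over $t$ with $f(t)=f(\partial t)$. These images form a null family because $f$ is uniformly continuous on $Z$. By Lemma \ref{paste} we obtain a map $f:P\to Y$.

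We construct $g$ one coordinate at a time. For each punctured tile $t=[a,a+s]\times[c,c+s]$, define $\theta_t:P\to\R/\mathbb Z$ by
\[
\theta_t(x,y)=\begin{cases}(x-a)/s&\text{if $a<x<a+s$ and $y\ge c+s$,}\\ 0&\text{otherwise.}\end{cases}
\]
This function is continuous because $P$ misses $\Int(t)$, and it has degree $\pm1$ on $\partial t$. Let
\[
q(x,y)=\bigl(x,(\theta_t(x,y))_t\bigr)\in\R\times\prod_t\R/\mathbb Z .
\]
Then $W=q(P)$ is a Peano continuum. Each fiber of the first coordinate $\lambda:W\to\R$ lies in a countable product of sets with at most two points, so $\dim W\le1$ by (F3). By Theorem \ref{eda}, some map $k:Y\to W$ realizes $q_*\psi$. Put $g_1=\lambda k$.

Let $t$ be a punctured tile as above. Since $\psi\phi=\mathrm{id}$, the loops $kf|_{\partial t}$ and $q|_{\partial t}$ are freely homotopic in $W$. So the $t$-coordinate of $kf|_{\partial t}$ has degree $\pm1$, and it is nonzero at some point $z_t\in\partial t$. But a point of $W$ with nonzero $t$-coordinate has first coordinate in $(a,a+s)$. Thus $g_1f(z_t)$ differs from the first coordinate of $z_t$ by at most $s$.

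Every $b\in B$ is a limit of punctured tiles whose side lengths tend to zero. By continuity, $g_1f(b)$ is the first coordinate of $b$. Exchanging the roles of the axes gives $g_2:Y\to\R$ such that $g_2f(b)$ is the second coordinate of $b$. Set $g=(g_1,g_2)$.
\end{proof}

We fix these maps; fundamental groups play no further part in the proof of Theorem \ref{retract}. For $\epsilon>0$ let
\[
K_\epsilon=\{z\in P : |gf(z)-z|\ge\epsilon/2\}.
\]
This is a compact set disjoint from $B$.

\begin{lem}[Escape Lemma]\label{escape}
For every $p\in P\setminus B$ and $\epsilon>0$, there is a path in $N_\epsilon(p)\setminus B$ from $p$ to a point of $K_\epsilon\cup(\R^2\setminus P)$.
\end{lem}

\begin{proof}
Let $U$ be the component of the open set $N_\epsilon(p)\setminus B$ containing $p$. If there is no such path, then $\cl(U)\subset P$ and $|gf(z)-z|\le\epsilon/2$ on $\cl(U)$. Choose $0<\eta\le\epsilon/2$ so that $N_\eta(p)$ misses $B$. By (F2) there is a map $g':Y\to\R^2\setminus\{p\}$ with $|g'-g|<\eta$.

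A point $z\in\partial U$ either lies in $B$, where $gf(z)=z$ and $|z-p|\ge\eta$, or satisfies $|z-p|=\epsilon$. Either way,
\[
|g'f(z)-z|<\eta+|gf(z)-z|\le|z-p|.
\]
So the straight-line homotopy from the inclusion $\cl(U)\to\R^2$ to $g'f$ avoids $p$ on $\partial U$. The Brouwer degree of $g'f$ on $U$ at $p$ is therefore $1$. This is impossible, since $g'$ omits $p$.
\end{proof}

\section{Proof of Theorem \ref{retract}}

\begin{defn}
A \emph{cell} is a tile or the set $\cl(\R^2\setminus S)$. Two distinct cells are \emph{adjacent} if they share a nondegenerate segment. A \emph{stage} is a compact set $Q\subset P$ such that every cell is either \emph{full}, meaning that it is contained in $Q$, or \emph{empty}, meaning that its interior misses $Q$.
\end{defn}

For example, $P$ is a stage. Suppose that, in a stage $Q$, a full tile $t$ is adjacent to an empty cell $t'$. Let $e$ be an open segment in $t\cap t'$. The set $O=\Int(t)\cup e\cup\Int(t')$ is open and meets no other cell. So $Q\setminus O$ is a stage in which $t$ is empty and every other cell keeps its status. Deforming $t$ within itself onto the arc $\partial t\setminus e$ gives a deformation retraction of $Q$ onto $Q\setminus O$. We call this \emph{collapsing} $t$.

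Let $\mathcal F_\epsilon$ be the set of tiles that meet $K_\epsilon$ or have diameter at least $\epsilon$. It is finite, since $K_\epsilon$ is a compact set disjoint from $B$ and the tiles form a null family.

\begin{lem}\label{step}
Let $Q$ be a stage in which all tiles of $\mathcal F_\epsilon$ are empty. Then $Q$ deformation retracts onto a stage in which all tiles of $\mathcal F_{\epsilon/2}$ are empty, by a homotopy that keeps every point within $60\epsilon$ of its initial position.
\end{lem}

\begin{proof}
Let $t\in\mathcal F_{\epsilon/2}$ be full, and apply Lemma \ref{escape} to its center $p$. The resulting path ends in an empty cell. It meets only finitely many cells. Any two of these are joined by a chain of adjacent cells meeting the path, because the cells containing a given point outside $B$ are consecutively adjacent around that point. Take a shortest such chain
\[
t=t_1,\ t_2,\ \dots,\ t_{\ell+1}
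\]
from $t$ to an empty cell, and call $C_t=t_1\cup\dots\cup t_\ell$ the \emph{corridor} of $t$. The tiles $t_1,\dots,t_\ell$ are full, so they are not in $\mathcal F_\epsilon$ and have diameter less than $\epsilon$. Hence $C_t$ is a connected subset of $N_{2\epsilon}(p)$.

Fix one corridor for each of the finitely many full tiles in $\mathcal F_{\epsilon/2}$. Whatever collapses have already been made, we can make $t$ empty by a deformation that takes place inside $C_t$. Indeed, if $t$ is not yet empty, let $t_{j+1}$ be the first cell of its chain that is currently empty, and collapse $t_j,t_{j-1},\dots,t_1$ in turn.

It remains to order these operations so that no point is carried far by a succession of corridors. For $r=0,1,2$, let $\Gamma_r$ be the grid formed by the lines $x=4\epsilon n$ and $y=4\epsilon n$ with $n\equiv r\pmod 3$. Among all the lines of the three grids, an open disc of radius $2\epsilon$ meets at most one vertical line and at most one horizontal line. So every corridor misses one of the grids.

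We proceed in three rounds. In round $r$ we empty, in any order, the tiles $t$ whose corridors miss $\Gamma_r$. Each such corridor lies in a single square of $\Gamma_r$, so during this round no point leaves the closed square of $\Gamma_r$ in which it began the round. These squares have diameter $12\sqrt2\,\epsilon<20\epsilon$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{retract}]
Choose $\epsilon_0$ greater than both $\diam(S)$ and $2\max_{z\in P}|gf(z)-z|$, so that $\mathcal F_{\epsilon_0}=\emptyset$. Put $\epsilon_n=2^{-n}\epsilon_0$. Lemma \ref{step} gives stages
\[
P=Q_0\supset Q_1\supset Q_2\supset\cdots
\]
such that all tiles of $\mathcal F_{\epsilon_n}$ are empty in $Q_n$, together with deformation retractions of $Q_n$ onto $Q_{n+1}$ that move points by at most $60\epsilon_n$.

Perform the $n$th deformation during the time interval $[1-2^{-n},1-2^{-n-1}]$. Since $\sum\epsilon_n<\infty$, the resulting homotopy converges uniformly as time tends to $1$, and so extends continuously to $P\times[0,1]$. It fixes $Q_\infty=\bigcap_nQ_n$, and its final map takes values in every $Q_n$. Thus $Q_\infty$ is a deformation retract of $P$, and hence of $\R^2\setminus D$ by Lemma \ref{model}. As a retract of $P$, it is a Peano continuum. Every tile belongs to some $\mathcal F_{\epsilon_n}$, so $Q_\infty\subset Z$ and $\dim Q_\infty\le1$.
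\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{cor}\label{equiv}
For a planar Peano continuum $X$ the following are equivalent.
\begin{enumerate}[(a)]
\item The homotopy dimension of $X$ is at most one.
\item The group $\pi_1(X)$ is a retract of the fundamental group of a Peano continuum of dimension at most one.
\item The space $X$ is homotopy equivalent to a planar Peano continuum of dimension at most one.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (a), and let $u:X\to T$ and $v:T\to X$ be homotopy inverses, where $T$ is Hausdorff and $\dim T\le1$. By the Hahn--Mazurkiewicz theorem, $Y=u(X)$ is a Peano continuum. It is closed in $T$, so $\dim Y\le1$. The composition $X\to Y\to X$ is homotopic to the identity, which gives (b). Lemma \ref{puncture} and Theorem \ref{retract} show that (b) implies (c), and (c) implies (a) by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
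\emph{Statement \textup{(1)}.} If $X$ has homotopy dimension one, Corollary \ref{equiv} gives a homotopy equivalent planar Peano continuum of dimension at most one. Its dimension cannot be less than the homotopy dimension of $X$.

\emph{Statement \textup{(2)}.} Let $X$ be a planar or one-dimensional Peano continuum. Its homotopy dimension is at most two. It is at most one exactly when $\pi_1(X)$ satisfies (b): for planar $X$ this is Corollary \ref{equiv}, and for one-dimensional $X$ both conditions hold.

It remains to show that the homotopy dimension is zero exactly when $\pi_1(X)$ is trivial. A connected Hausdorff space of covering dimension zero is a point, which gives one direction. Conversely, the trivial group satisfies (b), so a simply connected $X$ is homotopy equivalent to a simply connected Peano continuum of dimension at most one. By (F1) that continuum contains no simple closed curve. It is therefore a dendrite or a point, and so is contractible.
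\end{proof}

\begin{rem}\label{noeda}
Statement (1) does not require Theorem \ref{eda}. If $X$ has homotopy dimension at most one, so does the continuum $P$ obtained from it in Section \ref{tiles}. As in the proof of Corollary \ref{equiv}, there are then a Peano continuum $Y$ with $\dim Y\le1$ and maps $f:P\to Y$ and $g:Y\to P$ with $gf$ homotopic to the identity. For a punctured tile $t$, the loop $gf|_{\partial t}$ winds around the puncture, which therefore lies in the convex hull of $gf(\partial t)$. Letting $t$ tend to $b\in B$ gives $gf(b)=b$. This is the conclusion of Proposition \ref{maps}, the only place where Eda's theorem was used.
\end{rem}

\section{Example}

The word ``retract'' in Corollary \ref{equiv} cannot be weakened to ``subgroup''. Let $X$ be the Sierpi\'nski carpet with one hole filled. Like that of every planar Peano continuum, its fundamental group embeds in the fundamental group of a one-dimensional Peano continuum \cite[Theorem 1.4]{cc07}. Since $X$ has homotopy dimension two \cite{ccz}, Corollary \ref{equiv} shows that no such embedding has a left inverse.

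\end{document}
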